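\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\tlie}[1]{\tilde{\mathfrak{#1}}}
\newcommand{\hlie}[1]{\hat{\mathfrak{#1}}}
\newcommand{\gb}[1]{\boldsymbol{#1}}
\newcommand{\unu}{{\underline{\nu}}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title{Restricted limits of minimal affinizations of exceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the restricted limits of all regular minimal affinizations of types $E_6,E_7,E_8$ and $F_4$. We give defining relations for them, identify them with generalized Demazure modules, and deduce their graded characters. Combined with work of Naoi and Li--Naoi, this covers every simple Lie algebra. It follows that Moura's conjectures on regular minimal affinizations hold in type $E$. In type $F_4$ his conjecture needs a correction, and we find exactly the weights for which it holds as stated. We also prove the Mukhin--Young limit formula in these types, and a conjecture of Moura and Pereira on coherent affinizations. Examples show that regularity cannot be dropped and that Moura's conjecture for irregular weights is false.
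\end{abstract}

\maketitle

\section*{Introduction}

Let $\lie g$ be a complex simple Lie algebra and $U_q(\tlie g)$ its quantum loop algebra. Outside type $A$, the irreducible $U_q(\lie g)$-module $V_q(\lambda)$ usually carries no action of $U_q(\tlie g)$. The smallest $U_q(\tlie g)$-modules having $V_q(\lambda)$ as their top component are the minimal affinizations of Chari \cite{cha:r2}. They were classified in \cite{cha:r2,cp:nsl,cp:sl} for all \emph{regular} $\lambda$. Regularity is automatic unless $\lie g$ is of type $D$ or $E$. There it excludes the weights which vanish at the trivalent node and are supported on all three arms of the diagram.

Specializing $q$ to $1$ and moving the spectral parameter to the origin turns a minimal affinization $V_q(\gb\lambda)$ into a module $L(\gb\lambda)$ for $\lie g[t]$ with the same character, called its restricted (or graded) limit. Following the treatment of Kirillov--Reshetikhin modules in \cite{cha:fer,cm:kr}, Moura \cite{mou} introduced a module $M(\lambda)$ defined by generators and relations, and a submodule $T(\lambda)$ of a tensor product of restricted Kirillov--Reshetikhin modules. He made three conjectures. The first says that $M(\lambda)\cong L(\gb\lambda)\cong T(\lambda)$ when the support of $\lambda$ lies in an unbranched connected subdiagram. The second is the analogue for the remaining regular weights. The third, which he offered as speculation, concerns irregular weights. He proved the first for orthogonal algebras and weights of small support, and the second in type $D_4$.

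Naoi then described $L(\gb\lambda)$, both by relations and as a generalized Demazure module, in types $A,B,C$ \cite{nao:abc} and for regular weights in type $D$ \cite{nao:d}. This proved the corresponding conjectures, after a modification in type $C$. Li and Naoi did the same in type $G_2$ \cite{ln}. For the other exceptional algebras, the results we know of concern Kirillov--Reshetikhin modules and a multiplicity free family in type $E_6$ \cite{mp:e6}. A subclass of minimal affinizations, including some of type $F_4$, has recently been studied through critical $K$-theory \cite{nao:k}.

The goal of this paper is to finish the regular case. For every regular minimal affinization of type $E$ or $F$, we prove that $L(\gb\lambda)$ is the quotient of the local Weyl module by relations $x^-_{\alpha,1}v=0$, where $\alpha$ runs over an explicit set of sums of distinct simple roots. We also prove that
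\[
L(\gb\lambda)\cong U(\lie g[t])(v_{\nu_1}\otimes\cdots\otimes v_{\nu_N}).\tag{1}
\]
Here $\lambda=\nu_1+\dots+\nu_N$ is an explicit decomposition, and the $v_{\nu_j}$ are extremal vectors in level one representations of the affine algebra (Theorems \ref{t:pres} and \ref{t:lim}). This gives the graded character in terms of Demazure operators. It also gives the product formula for limits of characters conjectured by Mukhin and Young \cite{my}. For that formula in other types see \cite{nao:abc,ln}, and for Kirillov--Reshetikhin modules see \cite{lee,neg}.

The first two conjectures of \cite{mou} follow in type $E$, as does the isomorphism $M(\lambda)\cong T(\lambda)$ for arbitrary $\lambda$. In type $F_4$ the first conjecture holds if and only if $\lambda(h_3)$ is even or $\lambda(h_4)=0$, whereas (1) holds always.

It is natural to ask for (1) without regularity, but we show that this already fails in type $D_4$. We also disprove the third conjecture in type $E_6$. Our theorems do apply to the coherent affinizations of irregular weights. We use this to prove the conjecture of Moura and Pereira \cite{mp:irr} that such an affinization is not minimal when it has an incoherent counterpart. They had proved it in type $D$ and for certain supports in type $E$. We do not classify the irregular minimal affinizations or determine their limits.

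The scheme of placing $L(\gb\lambda)$ between a presented module and a submodule of a tensor product comes from \cite{cm:kr,mou}. The use of generalized Demazure modules is due to Naoi, and our decompositions of $\lambda$ are modeled on his in types $C$ and $D$. The new ingredient is the way the presentation is proved. In \cite{nao:abc,ln} the annihilator of the generator is computed one simple reflection at a time. We instead view the matrix coefficients of the presented module as rational functions on a Bott--Samelson variety and bound their poles. By changing the reduced word, we show that almost all boundary divisors can be ignored (Proposition \ref{p:ess}). What remains is a short argument about roots, which is uniform in types $D$ and $E$.

Sections \ref{s:alg} and \ref{s:rep} fix notation and collect the known results that we use. The main results are stated in Section \ref{s:min}. The presentation is proved in Section \ref{s:rel}, and the restricted limits are identified in Section \ref{s:lim}. Section \ref{s:char} contains the character formulas and the applications to the conjectures.

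\section{Classical, affine and quantum algebras}\label{s:alg}

\subsection{Roots and weights}
We mostly keep the notation of \cite{mou}. The set $I$ of nodes is labeled as in Bourbaki, so that $\alpha_3$ and $\alpha_4$ are short in type $F_4$. We write $R\supset R^+$ for the roots, $Q$ for the root lattice, $P\supset P^+$ for the weights, and $\alpha_i,h_i,\omega_i$ for the simple roots, simple coroots and fundamental weights. Set $c_{ij}=\alpha_j(h_i)$, and let $d_i$ be the coprime positive integers such that $(d_ic_{ij})$ is symmetric. For $\alpha\in R^+$ put $x^\pm_{\alpha,r}=x^\pm_\alpha\otimes t^r$, where $x^\pm_\alpha$ spans $\lie g_{\pm\alpha}$.

The invariant form on $E=\mathbb R\otimes P$ is normalized so that long roots have square length $2$. The coefficient of $\alpha_i$ in $\eta\in Q$ is denoted by $n_i(\eta)$. For a connected $J\subseteq I$ put $\vartheta_J=\sum_{j\in J}\alpha_j$. We call these roots \emph{thin}. The distance in the Dynkin diagram is $\dist(i,j)$. For $\lambda\in P^+$ we always write $m_i=\lambda(h_i)$, $\supp(\lambda)=\{i:m_i\ne0\}$ and $\lambda^J=\sum_{j\in J}m_j\omega_j$. In types $D$ and $E$, the trivalent node is $i_0$ and the three components of $I\setminus\{i_0\}$ are the \emph{arms}.

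\subsection{The affine algebra}
Let $\hlie g$ be the untwisted affine algebra of $\lie g$, with null root $\delta$, basic weight $\Lambda_0$ and Weyl group $\widehat W$. We use the Borel subalgebra with nilradical
\[
\hlie n=\lie n^-\oplus t\lie g[t].
\]
Thus the $-\alpha_i$, $i\in I$, are among its simple roots. We identify the real root $-\alpha+r\delta$ with the affine function
\[
[\alpha,r]:E\to\mathbb R,\qquad x\mapsto(\alpha,x)-r.
\]
For $\gamma=[\alpha,r]$, let $x_\gamma$ be a root vector and put $\gamma^\vee=2\gamma/(\alpha,\alpha)$. So $x_\gamma=x^-_{\alpha,r}$ if $\alpha\in R^+$. Let $\Phi^+$ be the set of real roots of $\hlie n$.

The zero sets of the real roots cut $E$ into alcoves. The group $\widehat W$ acts on $E$ through its action on the weights $x+\Lambda_0$ modulo $\delta$, and it permutes the alcoves simply transitively. Let $C_0$ be the alcove on which all elements of $\Phi^+$ are negative. Then $x+\Lambda_0$ is dominant exactly when $x\in\overline{C_0}$. For an alcove $C$, let $\Inv(C)$ be the set of $\gamma\in\Phi^+$ which are positive on $C$, and write $C\le C'$ if $\Inv(C)\subseteq\Inv(C')$. Recall that $uC_0\le wC_0$ if and only if a reduced word for $u$ extends to one for $w$.

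\subsection{The $\ell$-weights}
Let $x^\pm_{i,r},h_{i,s},k_i^{\pm1}$ be the Drinfeld generators of $U_q(\tlie g)$, and put $q_i=q^{d_i}$. We need two of the relations:
\begin{equation}\label{e:dr}
[h_{i,s},x^-_{j,r}]=-\frac{[sc_{ij}]_{q_i}}{s}\,x^-_{j,r+s},\qquad
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{\psi^+_{i,r+s}-\psi^-_{i,r+s}}{q_i-q_i^{-1}},
\end{equation}
with $\psi^\pm_{i,r}$ as in \cite[\S1.2]{mou}. Let $\gb\omega_{i,z}$ be the fundamental $\ell$-weight whose $i$-th polynomial is $1-zu$, and put
\[
\gb\omega_{i,z,m}=\prod_{k=0}^{m-1}\gb\omega_{i,zq_i^{m-1-2k}},\qquad
\gb\alpha_{i,z}=\gb\omega_{i,z,2}\prod_{j\ne i}\gb\omega_{j,z,-c_{ji}}^{-1}.
\]
The $\gb\alpha_{i,z}$ are the monomials $A_{i,z}$ of \cite{fm}, and they are multiplicatively independent. We fix $a\in\mathbb C^\times$. All dominant $\ell$-weights considered below are products of factors $\gb\omega_{i,aq^p}$ with $p\in\mathbb Z$, and we call $p$ the \emph{exponent} of such a factor. The product of the factors of $\gb\lambda$ with $i\in J$ is denoted by $\gb\lambda^J$.

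\section{Finite-dimensional modules}\label{s:rep}

\subsection{Weyl and Demazure modules}
For $\lambda\in P^+$, the local Weyl module $W(\lambda)$ is the $\lie g[t]$-module generated by a vector $v$ subject to
\[
\lie n^+[t]v=t\lie h[t]v=0,\qquad h_iv=m_iv,\qquad (x^-_{\alpha_i})^{m_i+1}v=0\quad(i\in I).
\]
It is graded and finite-dimensional.

For $\nu\in P^+$, let $\widehat V_\nu$ be the integrable irreducible highest-weight $\hlie g$-module with extremal weight $\nu+\Lambda_0$, and let $v_\nu$ be a nonzero vector of that weight. A list $\unu=(\nu_1,\dots,\nu_N)$ in $P^+$ defines the \emph{generalized Demazure module}
\[
D(\unu)=U(\lie g[t])v_\unu=U(\hlie n)v_\unu,\qquad v_\unu=v_{\nu_1}\otimes\cdots\otimes v_{\nu_N}.
\]
It is a graded quotient of $W(\sum_j\nu_j)$ and does not depend on the order of the list. For $\gamma\in\Phi^+$, the largest $k$ such that $x_\gamma^kv_\unu\ne0$ is
\begin{equation}\label{e:rho}
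\rho_\unu(\gamma)=\sum_j\max\{0,\gamma^\vee(\nu_j)\}.
\end{equation}

Let $V_q(\gb\lambda)$ denote the irreducible $U_q(\tlie g)$-module of highest $\ell$-weight $\gb\lambda$.

\begin{thm}[\cite{fl,nao:weyl}]\label{t:weyl}\hfill
\begin{enumerate}
\item[(a)] $\dim W(\lambda)=\prod_i(\dim V_q(\gb\omega_{i,a}))^{m_i}$.
\item[(b)] In type $F_4$, if $\nu=\omega_i+\omega_j$ with $i,j\in\{3,4\}$, then $\dim D(\nu)=\dim W(\nu)-\dim W(\nu-\vartheta_{\{i,j\}})$.\qed
\end{enumerate}
\end{thm}

Part (b) is a case of \cite[Theorem A]{nao:weyl}, which reads off a level one Demazure flag of a Weyl module from a level two flag for the $\lie{sl}_3$ on the short nodes. For $\nu$ the latter flag has two terms, of dimensions $6,3$ or $8,1$. For $\nu-\vartheta_{\{i,j\}}$ it has one term.

\subsection{Quantum modules and their limits}\label{ss:qm}
If $\gb\lambda$ has weight $\lambda$ and $J\subseteq I$ is connected, the weight spaces of $V_q(\gb\lambda)$ with weights in $\lambda-\sum_{j\in J}\mathbb Z\alpha_j$ form the irreducible module $V_q(\gb\lambda_J)$ of the diagram subalgebra \cite{cp:sl}. By \cite{fm}, every $\ell$-weight of $V_q(\gb\lambda)$ is $\gb\lambda$ times a product of elements $\gb\alpha_{i,z}^{-1}$. The $\ell$-character (or $q$-character) is multiplicative on tensor products.

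\begin{thm}[\cite{cha:braid,kas,fuj}]\label{t:cyc}
Let $V_k=V_q(\gb\omega_{i_k,aq^{p_k}})$ for $1\le k\le N$. Suppose that $p_l\le p_k$ for all $k<l$, or that $\lie g$ is simply laced and $p_l-p_k\le\dist(i_k,i_l)$ for all $k<l$. Then $V_1\otimes\cdots\otimes V_N$ is generated by its top weight space, and the top weight space of $V_N\otimes\cdots\otimes V_1$ generates an irreducible submodule.\qed
\end{thm}

Indeed, by \cite[\S9]{kas} the conclusion holds whenever the normalized $R$-matrices have no poles at the ratios $q^{p_l-p_k}$, and poles occur only at positive powers of $q$. In the simply laced case, the poles for the pair $(i,j)$ are the $q^{s+1}$ with $0<s<h$ such that $z^s$ occurs in the expansion at $0$ of the $(i,j)$ entry of $(z+z^{-1}-\mathsf A)^{-1}$ \cite{fuj}. Here $h$ is the Coxeter number and $\mathsf A$ is the adjacency matrix of the diagram. This forces $s>\dist(i,j)$.

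The restricted limit $L(\gb\lambda)$ is defined as in \cite[\S3.2]{mou}. One specializes at $q=1$ the integral form of $V_q(\gb\lambda)$ generated by a highest-$\ell$-weight vector, and lets $x\otimes t^r$ act as $x\otimes(t-a)^r$. The result is a quotient of $W(\lambda)$ with the same character as $V_q(\gb\lambda)$. The following lemma is the argument of \cite[\S4.1]{mou}.

\begin{lem}\label{l:spec}
If $V_q(\gb\lambda)$ is isomorphic to the submodule of $\bigotimes_jV_q(\gb\nu_j)$ generated by the top weight space, then there is a $\lie g[t]$-module map $L(\gb\lambda)\to\bigotimes_jL(\gb\nu_j)$ which is nonzero on the top weight space.\qed
\end{lem}

\section{Minimal affinizations}\label{s:min}

From now on $\lie g$ is of type $D$, $E$ or $F$. Type $D$ is included because it needs no separate argument. For regular minimal affinizations of type $D$ the results are due to Naoi \cite{nao:d}.

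\subsection{Coherent $\ell$-weights}
Consider $\gb\lambda=\prod_i\gb\omega_{i,a_i,m_i}$ with $a_i\in aq^{\mathbb Z}$. If $m_i=0$, the parameter $a_i$ can be chosen freely. An oriented edge $i\to j$ of the diagram is \emph{linked} if
\[
a_j/a_i=q^{d_im_i+d_jm_j+\max\{d_i,d_j\}}.
\]
In types $D$ and $E$, let $A$ be an arm and let $o$ be its outer end. In type $F_4$ let $o=1$. We call $\gb\lambda$ \emph{coherent} (with respect to $A$) if, for some choice of the $a_i$, either all edges oriented away from $o$ are linked, or all edges oriented toward $o$ are linked.

We refer to \cite[\S3.1]{mou} for the order on affinizations. It has the property that $V<V'$ whenever $V$ is isomorphic to a proper $U_q(\lie g)$-submodule of $V'$. We use the classification in the following form, up to the usual rescaling of all spectral parameters.

\begin{thm}[\cite{cp:nsl,cp:sl}]\label{t:class}
In types $A$ and $F_4$, the minimal affinizations of $V_q(\lambda)$ are the $V_q(\gb\lambda)$ for which all edges $i\to i+1$, or all edges $i+1\to i$, can be linked. They are isomorphic to one another as $U_q(\lie g)$-modules. In types $D$ and $E$, the highest $\ell$-weight of a regular minimal affinization is coherent with respect to some arm. If $\supp(\lambda)$ misses an arm, it is coherent with respect to each of the other two.\qed
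\end{thm}

\subsection{The main results}
In types $D$ and $E$, let $\pi$ be a partition of the set of arms into blocks. We write $\pi_0$ for the partition into three blocks, and $\pi_A$ for the partition into two blocks one of which is $\{A\}$. Let $R^+_\pi$ be the set of thin roots whose support does not meet two arms of the same block. In type $F_4$ there is no choice to make: the symbols $\pi,\pi_0,\pi_A$ all mean the same thing, and $R^+_\pi$ is the set of all thin roots.

\begin{defn}
Let $N_\pi(\lambda)$ be the quotient of $W(\lambda)$ by the relations $x^-_{\alpha,1}v=0$ for $\alpha\in R^+_\pi$. Let $D_\pi(\lambda)$ be the generalized Demazure module of the following list of weights, which we call the \emph{parts} of $\lambda$.
\begin{enumerate}
\item[(a)] Types $D$ and $E$. For each arm $A$, write $\lambda^A=\lambda^A_1+\lambda^A_2+\cdots$ as a sum of fundamental weights, ordered by weakly increasing distance from $i_0$, and continue the sequence by zeros. The parts are $m_{i_0}$ copies of $\omega_{i_0}$ and the nonzero sums $\sum_{A\in\mathbf b}\lambda^A_s$, for $\mathbf b\in\pi$ and $s\ge1$.
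\item[(b)] Type $F_4$. Write down $m_3$ copies of $\omega_3$ followed by $m_4$ copies of $\omega_4$. Add the first term to the second, the third to the fourth, and so on, leaving the last term alone if $m_3+m_4$ is odd. The parts are the resulting weights, $m_1$ copies of $\omega_1$, and $m_2$ copies of $\omega_2$.
\end{enumerate}
\end{defn}

Every part $\nu$ satisfies $(\alpha,\nu)\le1$ for all $\alpha\in R^+_\pi$. So \eqref{e:rho} gives a surjection
\begin{equation}\label{e:surj}
N_\pi(\lambda)\twoheadrightarrow D_\pi(\lambda).
\end{equation}

\begin{thm}\label{t:pres}
For every $\lambda\in P^+$ and every $\pi$, the map \eqref{e:surj} is an isomorphism.
\end{thm}

\begin{thm}\label{t:lim}
If $\gb\lambda$ has weight $\lambda$ and is coherent with respect to $A$, then
\[
N_{\pi_A}(\lambda)\cong L(\gb\lambda)\cong D_{\pi_A}(\lambda).
\]
In particular, this describes the restricted limit of every regular minimal affinization.
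\end{thm}

These theorems are proved in Sections \ref{s:rel} and \ref{s:lim}, respectively.

We recall the modules of \cite[\S3.3]{mou}. The module $M(m\omega_i)$ is the quotient of $W(m\omega_i)$ by $x^-_{\alpha_i,1}v=0$. The module $T(\lambda)$ is the submodule of $\bigotimes_iM(m_i\omega_i)$ generated by the top weight space. The module $M(\lambda)$ is the quotient of $W(\lambda)$ by those relations $x^-_{\alpha,r}v=0$ which hold in every $M(m_i\omega_i)$. In types $D$ and $E$, suppose that $\gb\lambda$ is coherent with respect to $A$ and put $J=A\cup\{i_0\}$. The module called $M_k(\lambda)$ in \cite[\S5.4]{mou} is $N_{\pi_A}(\lambda)$. The one called $T_k(\lambda)$ is the submodule of $M(\lambda^J)\otimes L(\gb\lambda^{I\setminus J})$ generated by the top weight space.

\begin{cor}\label{c:conj}\hfill
\begin{enumerate}
\item[(a)] In types $D$ and $E$, $M(\lambda)\cong T(\lambda)$ for all $\lambda\in P^+$. If $\supp(\lambda)$ misses an arm and $V_q(\gb\lambda)$ is a minimal affinization of $V_q(\lambda)$, both modules are isomorphic to $L(\gb\lambda)$.
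\item[(b)] In types $D$ and $E$, $M_k(\lambda)\cong L(\gb\lambda)\cong T_k(\lambda)$ for every coherent $\gb\lambda$.
\item[(c)] In type $F_4$, let $V_q(\gb\lambda)$ be a minimal affinization of $V_q(\lambda)$. If $m_3$ is even or $m_4=0$, then $M(\lambda)\cong L(\gb\lambda)\cong T(\lambda)$. Otherwise $L(\gb\lambda)\not\cong T(\lambda)$.
\end{enumerate}
\end{cor}

The proof is given in Subsection \ref{ss:reg}.

\section{Relations for generalized Demazure modules}\label{s:rel}

The first two subsections are valid for any simple $\lie g$.

\subsection{Bott--Samelson varieties}\label{ss:bs}
Let $\mathcal G$ be the Kac--Moody group of $\hlie g$, as in \cite{kum}. Let $\mathcal B$ be our Borel subgroup, $\mathcal N$ its pro-unipotent radical, and $\mathcal P_i$ the minimal parabolic subgroups. Fix a reduced word $w=s_{i_1}\cdots s_{i_m}$ in $\widehat W$ and put $u_k=s_{i_1}\cdots s_{i_k}$. The variety
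\[
Z=\mathcal P_{i_1}\times^{\mathcal B}\cdots\times^{\mathcal B}\mathcal P_{i_m}/\mathcal B
\]
is smooth and projective of dimension $m$. The $\mathcal N$-orbit $\Omega$ of $z=[\dot s_{i_1},\dots,\dot s_{i_m}]$ is open, and multiplication identifies it with the Schubert cell of $w$. Its complement is the union of the prime divisors $\{p_k\in\mathcal B\}$. We denote the $k$-th of these by $Z_\gamma$, where $\gamma$ is the unique element of $\Inv(u_kC_0)\setminus\Inv(u_{k-1}C_0)$. Let $z_\gamma$ be the point obtained from $z$ by replacing $\dot s_{i_k}$ with $1$. It lies on no other boundary divisor. A computation in $SL_2$ shows that
\begin{equation}\label{e:curve}
\text{the curve } s\mapsto\exp(s^{-1}x_\gamma)z \text{ meets $Z_\gamma$ transversally at $z_\gamma$ when } s=0.
\end{equation}

Call the word \emph{adapted} to a list $\unu$ if each $\nu_j$ lies in $u_{k_j}\overline{C_0}$ for some $k_j$. Order the list so that $k_1\le\dots\le k_N$. The weights $\Lambda^j=u_{k_j}^{-1}(\nu_j+\Lambda_0)$ are dominant, and we have morphisms
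\[
Z\to\mathbb P(\widehat V_{\nu_j}),\qquad [p_1,\dots,p_m]\mapsto p_1\cdots p_{k_j}(\widehat V_{\nu_j})_{\Lambda^j}.
\]
On $\Omega$ they are given by $nz\mapsto[nv_{\nu_j}]$. Let $\mathcal L$ be the tensor product of the pullbacks of $\mathcal O(1)$. Put $w_j=u_{k_{j-1}}^{-1}u_{k_j}$, where $k_0=0$. Let $\mathcal D_u$ be the Demazure operator of $u\in\widehat W$, so that $\mathcal D_{s_\beta}f=(f-e^{-\beta}s_\beta f)/(1-e^{-\beta})$ for a simple root $\beta$ of $\hlie n$.

\begin{thm}[Lakshmibai--Littelmann--Magyar \cite{llm}]\label{t:llm}
Every section of $\mathcal L$ is induced by a linear form on $\bigotimes_j\widehat V_{\nu_j}$. The character of $D(\unu)$ for the Cartan subalgebra of $\hlie g$ is
\begin{equation}\label{e:dem}
\mathcal D_{w_1}\Big(e^{\Lambda^1}\mathcal D_{w_2}\big(e^{\Lambda^2}\cdots\mathcal D_{w_N}(e^{\Lambda^N})\cdots\big)\Big).
\end{equation}
\end{thm}

\begin{proof}
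Since we need the affine case, we include a deduction from the theorem of Kumar and Mathieu (\cite[Chapter 8]{kum}, \cite{mat}). It uses the known device of realizing tensor products by enlarging the Dynkin diagram, as in \cite{li}.

For a finite-dimensional $\mathcal B$-module $M$, let $E_iM$ be the dual of the space of sections of $\mathcal P_i\times^{\mathcal B}M^*$ on $\mathcal P_i/\mathcal B$. The theorem of Kumar and Mathieu applies to any symmetrizable Kac--Moody algebra, any word $(j_1,\dots,j_r)$ and any dominant integral $\Lambda$. It says that the canonical map $E_{j_1}\cdots E_{j_r}\mathbb C_\Lambda\to V(\Lambda)$ is injective, and that its source has character $\mathcal D_{s_{j_1}}\cdots\mathcal D_{s_{j_r}}e^\Lambda$. The module $H=H^0(Z,\mathcal L)^*$ is obtained from the expression $E_{i_1}\cdots E_{i_m}\mathbb C$ by inserting the functor $\mathbb C_{\Lambda^j}\otimes-$ after the $k_j$-th letter, for each $j$. We must show that the canonical map $H\to\bigotimes_j\widehat V_{\nu_j}$, whose image is $D(\unu)$, is injective.

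Adjoin pairwise nonadjacent nodes $*_1,\dots,*_N$ to the affine diagram, so that $-\alpha_{*_j}$ agrees with $\Lambda^j$ on the old simple coroots. This can be done symmetrizably, by taking the symmetrizer of each new node to be $1$. Under the adjoint action of the old generators, the Chevalley generator $f_{*_j}$ generates a copy of $\widehat V_{\nu_j}$. Let $\Lambda$ be $1$ on the new simple coroots and $0$ on the old ones, and insert the letter $*_j$ after the $k_j$-th letter of our word.

The functor $E_{*_j}$ is then applied to a module $M$ on which $e_{*_j}$ is zero and $h_{*_j}$ has positive eigenvalues. Hence the part of $E_{*_j}M$ of degree one in $-\alpha_{*_j}$ is $f_{*_j}M\cong\mathbb C_{\Lambda^j}\otimes M$. The other functors preserve this degree. So $H$ is the part of multidegree $(1,\dots,1)$ of the module attached to the enlarged word, and it injects into $V(\Lambda)$. This injection factors through the map
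\[
\textstyle\bigotimes_j\widehat V_{\nu_j}\to V(\Lambda),\qquad y_1\otimes\dots\otimes y_N\mapsto y_1\cdots y_Nv_\Lambda,
\]
which proves the first claim. Taking the same multidegree in the character formula gives \eqref{e:dem}.
\end{proof}

Let $M$ be a graded quotient of a local Weyl module, with generator $v$. By a \emph{coefficient} of $M$ we mean a function $n\mapsto\phi(nv)$ on $\mathcal N$, where $\phi\in M^*$. Since $M=U(\hlie n)v$, the coefficients form a space of dimension $\dim M$. If $x_\gamma v=0$ for all $\gamma\in\Phi^+\setminus\Inv(wC_0)$, then the stabilizer of $z$ in $\mathcal N$ fixes $v$, and the coefficients are regular functions on $\Omega$.

Let $\sigma$ be the section of $\mathcal L$ given by the product of the coordinates along the weight vectors $v_{\nu_j}$. It has no zeros on $\Omega$.

\begin{lem}\label{l:pole}
Let the word be adapted to $\unu$, and let $f\in\mathbb C[\Omega]$.
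\begin{enumerate}
\item[(a)] The section $\sigma$ vanishes to order $\rho_\unu(\gamma)$ along $Z_\gamma$. The function $f$ is a coefficient of $D(\unu)$ if and only if its pole along each $Z_\gamma$ has order at most $\rho_\unu(\gamma)$.
\item[(b)] Suppose that $f$ is a coefficient of a graded quotient of $W(\lambda)$, where $\lambda=\sum_j\nu_j$. Then this bound holds whenever $\gamma=[\alpha_i,0]$ with $i\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $\exp(s^{-1}x_\gamma)v_\unu$ has degree $\rho_\unu(\gamma)$ in $s^{-1}$, and its coordinate along $v_\unu$ is $1$. With \eqref{e:curve}, this gives the order of $\sigma$. By Theorem \ref{t:llm}, $f$ is a coefficient of $D(\unu)$ exactly when $f\sigma$ is regular on $Z$. This proves (a).

In (b) the root $\gamma$ is simple, so deleting its letter leaves a reduced word for $s_\gamma w$. Hence $\mathcal Nz_\gamma$ is dense in $Z_\gamma$. By \eqref{e:curve}, the order of the pole is the degree in $s^{-1}$ of $\phi(n\exp(s^{-1}x^-_{\alpha_i})v)$ for general $n$. This is at most $m_i=\rho_\unu(\gamma)$.
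\end{proof}

\subsection{Chains and essential roots}

\begin{defn}
A sequence $(\mu_1,\dots,\mu_p)$ in $P^+$ is a \emph{chain} if, for all $\gamma\in\Phi^+$ and $j<l$, the inequality $\gamma(\mu_j)>0$ implies $\gamma(\mu_l)\ge0$. Given a chain, set
\[
S_l=\{\gamma\in\Phi^+:\gamma(\mu_j)>0\text{ for some }j\le l\},\qquad
S^l=\{\gamma\in\Phi^+:\gamma(\mu_j)\ge0\text{ for all }j\ge l\},
\]
and $\Psi_l=S^l\setminus S_{l-1}$ for $1\le l\le p$. A root $\gamma\in S_p$ is \emph{essential} if there is no $l$ for which $\gamma$ is the sum of two elements of $\Psi_l$.
\end{defn}

Thus $\Psi_l$ consists of the positive real roots which are $\le0$ on $\mu_1,\dots,\mu_{l-1}$ and $\ge0$ on $\mu_l,\dots,\mu_p$. Each $\gamma\in S_p$ has the form $[\alpha,r]$ with $\alpha\in R^+$, and it lies in $\Psi_l$ for the first $l$ with $\gamma(\mu_l)>0$. If $r=0$ and $\alpha=\alpha'+\alpha''$ with $\alpha',\alpha''\in R^+$, then $[\alpha',0]$ and $[\alpha'',0]$ lie in the same $\Psi_l$, because the $\mu_j$ are dominant. So $[\alpha,0]$ can be essential only when $\alpha$ is simple.

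\begin{lem}\label{l:alc}
For $1\le l\le p$ there are alcoves $C_l$ and $C^l$, both containing $\mu_l$ in their closure, such that $\Inv(C_l)=S_l$ and $\Inv(C^l)=S^l$. They satisfy
\begin{equation}\label{e:gal}
C_0\le C_1\le\dots\le C_l\le C^l\le C^{l+1}\le\dots\le C^p.
\end{equation}
\end{lem}

\begin{proof}
For $x\in E$ and an alcove $C$, let $x\cdot C$ be the alcove containing $x+\varepsilon(c-x)$ for $c\in C$ and small $\varepsilon>0$. Then
\[
\Inv(x\cdot C)=\{\gamma\in\Phi^+:\gamma(x)>0\}\cup\{\gamma\in\Inv(C):\gamma(x)=0\}.
\]
Let $C^p$ be the alcove containing $\mu_p-\varepsilon(c-\mu_p)$ for $c\in C_0$, so that $\Inv(C^p)=S^p$. Put $C_l=\mu_l\cdot C_{l-1}$, and $C^l=\mu_l\cdot C^{l+1}$ for $l<p$. The chain condition gives the required inversion sets by induction. It also gives $S_l\subseteq S^l$.
\end{proof}

Define $w\in\widehat W$ by $C^p=wC_0$. By \eqref{e:gal}, $w$ has reduced words adapted to the chain.

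\begin{prop}\label{p:ess}
Let $\unu$ be a list of members of a chain, with arbitrary multiplicities (zero is allowed), and let $\lambda=\sum_j\nu_j$. Let $M$ be a graded quotient of $W(\lambda)$ in which $x_\gamma v=0$ for all $\gamma\in\Phi^+\setminus S_p$. Fix a reduced word for $w$ adapted to the chain. Suppose that, for every essential $\gamma=[\alpha,r]$ with $r\ge1$, the coefficients of $M$ have poles of order at most $\rho_\unu(\gamma)$ along $Z_\gamma$. Then $\dim M\le\dim D(\unu)$.
\end{prop}

\begin{proof}
Every reduced word for $w$ adapted to the chain gives a morphism
\[
\psi:Z\to\mathcal G/\mathcal B\times\prod_{l=1}^p\mathbb P(\widehat V_{\mu_l}).
\]
Its restriction to $\Omega$ is an embedding which does not depend on the word. So the normalization $X$ of the image does not depend on the word either, and each $Z$ maps birationally onto $X$. The bundle $\mathcal L$ and its section $\sigma$ are pulled back from $X$.

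Suppose that some coefficient $f$ of $M$ is not a coefficient of $D(\unu)$. Then $f\sigma$ is not regular on $Z$, and hence not regular on $X$. As $X$ is normal, $f\sigma$ has a pole along a prime divisor $Y\subseteq X\setminus\Omega$. For every adapted word, the proper birational map $Z\to X$ is an isomorphism over the generic point of $Y$. So the strict transform of $Y$ is some $Z_\gamma$, and $f\sigma$ has a pole along it.

The root $\gamma$ is the same for all adapted words. Indeed, let $\Lambda$ be a dominant integral weight of $\hlie g$. The coordinate along the extremal vector of weight $w\Lambda$ is a section of a line bundle on $\mathcal G/\mathcal B$, which we pull back to $X$. By \eqref{e:curve}, its order along $Y$ is the value of $-w\Lambda$ on the coroot of $\gamma$. These values determine $\gamma$. We now choose words to show that $\gamma$ is essential.

First take a word which passes through $C_1,\dots,C_p$. Let $Z'$ be the variety of the initial subword ending at $C_p$. Then $\sigma$ is pulled back from $Z'$, and so is $f$, by the hypothesis on $M$. If $\gamma\notin S_p$, the divisor $Z_\gamma$ maps onto $Z'$, and $f\sigma$ has no pole along it. Hence $\gamma\in S_p$.

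Next suppose that $\gamma=\gamma'+\gamma''$ with $\gamma',\gamma''\in\Psi_l$. Take a word which passes through $C_1,\dots,C_{l-1}$ and $C^l,\dots,C^p$. Write $C_{l-1}=uC_0$ and $C^l=uyC_0$. The block of letters spelling $y$ corresponds to the roots in $\Psi_l$, which include $\gamma$. We claim that deleting the letter of $\gamma$ makes this block nonreduced.

Let $\beta,\beta',\beta''$ be the images of $\gamma,\gamma',\gamma''$ under $u^{-1}$. They belong to $\Inv(yC_0)$. Inversion sets and their complements are closed under addition of roots, so we may assume that $\beta'$ occurs before $\beta$ in the block and $\beta''$ after it. If the shortened block were reduced, then $\beta'$ and $s_\beta\beta''$ would belong to $\Inv(s_\beta yC_0)$. Their sum is a multiple of $\beta$, necessarily a positive one. This would give $(s_\beta y)^{-1}\beta<0$, whereas $(s_\beta y)^{-1}\beta=-y^{-1}\beta>0$. The claim follows.

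Each $\mu_j$ lies in the closure of one of $C_1,\dots,C_{l-1},C^l,\dots,C^p$. Therefore $\psi$ factors through the map which multiplies together the coordinates in the block. By the claim, on $Z_\gamma$ this product lies over a Schubert variety of dimension at most $\ell(y)-2$. So $\dim\psi(Z_\gamma)\le\ell(w)-2$. This contradicts $\dim Y=\ell(w)-1$, since normalization is finite.

Thus $\gamma$ is essential. Returning to the fixed word, the pole of $f$ along $Z_\gamma$ has order greater than $\rho_\unu(\gamma)$. This contradicts the hypothesis if $r\ge1$, and Lemma \ref{l:pole}(b) if $r=0$.
\end{proof}

Suppose now that $(\alpha,\mu_j)\in\mathbb Z$ for all $\alpha\in R^+$ and all $j$, and put $b(\alpha)=\max_j(\alpha,\mu_j)$. We say that the chain has \emph{layers in} $R^+_\pi$ if every $\alpha\in R^+$ can be written as
\begin{equation}\label{e:lay}
\alpha=\beta_1+\dots+\beta_{b(\alpha)},\qquad \beta_s\in R^+_\pi,\qquad
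(\beta_s,\mu_j)=\begin{cases}1&\text{if }(\alpha,\mu_j)\ge s,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{l:lay}
Suppose that a chain has layers in $R^+_\pi$, and let $\lambda\in P^+$.
\begin{enumerate}
\item[(a)] In $N_\pi(\lambda)$ we have $x^-_{\alpha,r}v=0$ whenever $r\ge b(\alpha)$.
\item[(b)] If all parts of $\lambda$ belong to the chain, then \eqref{e:surj} is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
If $b(\alpha)=1$, then $\alpha\in R^+_\pi$, and (a) follows by applying $t\lie h[t]$ to the defining relation. Let $b(\alpha)\ge2$. Since $(\alpha,\alpha)>0$, there is an index $k$ with $(\alpha,\beta_k)>0$. Then $\alpha-\beta_k\in R^+$ and $b(\alpha-\beta_k)=b(\alpha)-1$. As $x^-_{\alpha,r}$ is a multiple of $[x^-_{\alpha-\beta_k,r-1},x^-_{\beta_k,1}]$, part (a) follows by induction.

By (a) and Proposition \ref{p:ess}, it remains to show that $\gamma=[\alpha,r]$ is not essential if $1\le r<b(\alpha)$. Put $\gamma_s=[\beta_s,1]$ for $s\le r$ and $\gamma_s=[\beta_s,0]$ for $s>r$, so that $\gamma=\sum_s\gamma_s$. By \eqref{e:lay}, if $\gamma(\mu_j)\ge0$ then all $\gamma_s(\mu_j)\ge0$, and if $\gamma(\mu_j)\le0$ then all $\gamma_s(\mu_j)\le0$. So any $\Psi_l$ containing $\gamma$ contains the two roots $\gamma_k$ and $\gamma-\gamma_k$.
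\end{proof}

\subsection{Types $D$ and $E$}\label{ss:de}
Number the nodes of an arm $A$ by $1,\dots,|A|$, starting from its outer end. Let $\omega_{A,k}$ be the fundamental weight of the $k$-th node, and put $\omega_{A,0}=0$. For a block $\mathbf b\in\pi$, a tuple $(k_A)_{A\in\mathbf b}$ with $0\le k_A\le|A|$ gives the weight $\sum_{A\in\mathbf b}\omega_{A,k_A}$. The tuples of the parts of $\lambda$ coming from $\mathbf b$ are totally ordered componentwise. So they lie on a lattice path from $(0)_{A\in\mathbf b}$ to $(|A|)_{A\in\mathbf b}$, each step of which raises one coordinate by $1$. Fix such a path for each block.

Let $\Sigma$ consist of $\omega_{i_0}$ and the weights of the nonzero points of these paths. It contains all parts of $\lambda$. It is a $\mathbb Z$-basis of $P$, because each difference $\omega_{A,k}-\omega_{A,k-1}$ occurs as exactly one step. In view of Lemma \ref{l:lay}, the next two lemmas prove Theorem \ref{t:pres} in types $D$ and $E$.

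\begin{lem}
When ordered by weakly increasing value of $(\mu,\omega_{i_0})$, the set $\Sigma$ is a chain.
\end{lem}

\begin{proof}
Let $\mu$ precede $\mu'$ and put $\eta=\mu'-\mu$. It suffices to show that $(\alpha,\eta)\ge-1$ for all $\alpha\in R^+$. The space $E$ is the orthogonal sum of $\mathbb R\omega_{i_0}$ and the spans $E_A$ of the roots of the three arms. Identify $E_A$ in the usual way with the sum-zero hyperplane of $\mathbb R^{|A|+1}$. The component $\eta_A$ is a difference of two weights of the arm, each fundamental or zero. So it is the orthogonal projection of a vector with entries in $\{0,1\}$. This settles the case where $\alpha$ is supported in an arm.

Otherwise $n_{i_0}(\alpha)>0$, and $\alpha$ pairs to $0$ or $\pm1$ with every root of $A$. So $\alpha_A$ is also the projection of a vector with entries in $\{0,1\}$. If that vector has $k$ ones, the negative entries of $\alpha_A$ add up to
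\[
-\frac{k(|A|+1-k)}{|A|+1}=-(\alpha_A,\alpha_A).
\]
Hence $(\alpha_A,\eta_A)\ge-(\alpha_A,\alpha_A)$. Along $\omega_{i_0}$, the component of $\alpha$ is positive and that of $\eta$ is nonnegative. Therefore the integer $(\alpha,\eta)$ satisfies
\[
(\alpha,\eta)\ge-\sum_A(\alpha_A,\alpha_A)>-(\alpha,\alpha)=-2.\qedhere
\]
\end{proof}

\begin{lem}
The chain $\Sigma$ has layers in $R^+_\pi$.
\end{lem}

\begin{proof}
Since $\Sigma$ is a basis of $P$, the last condition in \eqref{e:lay} defines nonzero elements $\beta_s\in Q$ with sum $\alpha$. We must show that they lie in $R^+_\pi$. If $\alpha$ is supported in an arm, then $b(\alpha)=1$ and $\beta_1=\alpha$.

Let $n_{i_0}(\alpha)>0$, and let $n_1,\dots,n_{|A|}$ be the coefficients of $\alpha$ on an arm $A$. The Weyl group of $A$ permutes the numbers $n_1,\,n_2-n_1,\dots,\,n_{i_0}(\alpha)-n_{|A|}$ arbitrarily, and it keeps $\alpha$ positive. So all these numbers are nonnegative. Consequently $(\alpha,\cdot)$ is weakly increasing along each lattice path, and $(\beta_s,\cdot)$ jumps from $0$ to $1$ at most once on it.

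If there is no jump, the coefficients of $\beta_s$ vanish on that block. If the jump is at the step $\omega_{A,k}-\omega_{A,k-1}$, they are $1$ on the nodes $k,\dots,|A|$ of $A$ and $0$ on the rest of the block. Also $n_{i_0}(\beta_s)\in\{0,1\}$. It remains to see that $n_{i_0}(\beta_s)=1$ when two blocks have jumps. One of those two blocks consists of a single arm. So $\alpha$ has a coefficient $\ge s$ on that arm, and hence $n_{i_0}(\alpha)\ge s$.
\end{proof}

\subsection{Type $F_4$}\label{ss:f}
We write a root as its string of coefficients $n_1n_2n_3n_4$. These are its pairings with $\omega_1,\omega_2,2\omega_3,2\omega_4$. The positive roots which are not thin are
\begin{align*}
\text{long:}&\quad 0120,\ 1120,\ 1220,\ 0122,\ 1122,\ 1222,\ 1242,\ 1342,\ 2342;\\
\text{short:}&\quad 0121,\ 1121,\ 1221,\ 1231,\ 1232.
\end{align*}
Consider the sequences
\[
\Sigma'=(\omega_4,\ \omega_1,\ 2\omega_4,\ \omega_3+\omega_4,\ \omega_2,\ 2\omega_3),\qquad
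\Sigma''=(\omega_1,\ \omega_3,\ \omega_2,\ 2\omega_3).
\]
Their pairings with a root are
\[
\big(\tfrac{n_4}2,\ n_1,\ n_4,\ \tfrac{n_3+n_4}2,\ n_2,\ n_3\big)\qquad\text{and}\qquad\big(n_1,\ \tfrac{n_3}2,\ n_2,\ n_3\big).
\]
For thin roots all these numbers lie in $[0,1]$. For the fourteen roots above, neither sequence ever passes from strictly above an integer to strictly below it. So $\Sigma'$ and $\Sigma''$ are chains.

The list also shows that the nonempty sets $\{i:n_i\ge s\}$ are connected. Hence the subchain $(\omega_1,2\omega_4,\omega_2,2\omega_3)$ has layers in $R^+_\pi$. Lemma \ref{l:lay} now proves Theorem \ref{t:pres} when $m_3$ and $m_4$ are even. It also shows, for every $\lambda$, that $x^-_{\alpha,r}v=0$ in $N_\pi(\lambda)$ if $r\ge\max_in_i(\alpha)$.

For general $\lambda$, we use the chain $\Sigma''$ if $m_3$ is odd and $m_4=0$, and $\Sigma'$ otherwise. The chosen chain contains the parts of $\lambda$ and those of $2\lambda$. Moreover $x_\gamma v=0$ for $\gamma\in\Phi^+\setminus S_p$. For $\Sigma''$ this uses that $x^-_{\alpha_4}v=0$, and that $n_4\le n_3$ for every positive root other than $\alpha_4$.

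Let $\rho$ and $\rho'$ be the functions \eqref{e:rho} of the lists of parts of $\lambda$ and $2\lambda$. Let $f$ be a coefficient of $N_\pi(\lambda)$. The vector $v\otimes v$ satisfies the relations of $N_\pi(2\lambda)\cong D_\pi(2\lambda)$, so $f^2$ is a coefficient of $D_\pi(2\lambda)$. By Lemma \ref{l:pole}(a), the pole of $f$ along $Z_\gamma$ has order at most $\rho'(\gamma)/2$. Orders are integers. So, by Proposition \ref{p:ess}, it suffices to show that no root $\gamma=[\alpha,r]$ with
\begin{equation}\label{e:def}
\tfrac12\rho'(\gamma)-\rho(\gamma)\ge1
\end{equation}
is essential.

Only the parts $\omega_4$, $\omega_3+\omega_4$ and $\omega_3$ contribute to the left side of \eqref{e:def}, and each of them occurs at most once. They are the midpoints of the pairs $(0,2\omega_4)$, $(2\omega_4,2\omega_3)$ and $(0,2\omega_3)$. The midpoint of $(x,y)$ contributes $\min\{|\gamma(x)|,|\gamma(y)|\}/(\alpha,\alpha)$ if $\gamma(x)\gamma(y)<0$, and nothing otherwise.

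For $\Sigma'$, a contribution requires $0<r<n_4$ or $n_4<r<n_3$, and these conditions exclude each other. The minimum above is then $1$, so \eqref{e:def} forces $\alpha$ to be short. This leaves two roots:
\[
[1232,1]=[1222,1]+[0010,0],\qquad [1231,2]=[1111,1]+[0120,1].
\]
The summands lie in $\Psi_1$ for the first and in $\Psi_6$ for the second.

For $\Sigma''$, condition \eqref{e:def} means that $\alpha$ is short with $0<r<n_3$, or that $n_3=4$ and $r=2$. If $\alpha$ is one of $0121,1121,1221,1232$, then $\gamma=[\alpha-\alpha_4,r]+[\alpha_4,0]$ and the last root vanishes on $\Sigma''$. So both summands lie in any $\Psi_l$ containing $\gamma$. The other cases are
\begin{align*}
[1231,1]&=[1221,1]+[0010,0],\\
[1231,2]&=[1111,1]+[0120,1],& [1242,2]&=[1122,1]+[0120,1],\\
[1342,2]&=[1222,1]+[0120,1],& [2342,2]&=[1222,1]+[1120,1].
\end{align*}
The summands lie in $\Psi_1$ for the first and in $\Psi_3$ for the other four. This completes the proof of Theorem \ref{t:pres}.\qed

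\section{Identifying the restricted limits}\label{s:lim}

\subsection{Relations along a linked path}
The next lemma is a variant, for an arbitrary path, of the computation in \cite[\S4.4]{mou}.

\begin{lem}\label{l:path}
Let $\gb\lambda=\prod_i\gb\omega_{i,a_i,m_i}$, and let $J$ be an oriented path in the diagram all of whose edges are linked. Then $x^-_{\vartheta_J,1}$ kills the generator of $L(\gb\lambda)$.
\end{lem}

\begin{proof}
Label the path $1\to2\to\dots\to s$ and put $z_j=a_jq_j^{m_j}$. For $T\subseteq J$, let $v_T\in V_q(\gb\lambda)$ be obtained from a highest-$\ell$-weight vector by applying the $x^-_{j,0}$, $j\in T$, smallest index first. We prove two statements by induction on $|T|$. First, the Cartan generators act on $v_T$ by the scalars given by $\gb\lambda_T=\gb\lambda\prod_{j\in T}\gb\alpha_{j,z_j}^{-1}$. Second,
\[
y_T:=(x^-_{j,r}-z_j^rx^-_{j,0})v_T=0\qquad\text{for all $r\in\mathbb Z$ and all $j\in J$ with } T\subseteq\{1,\dots,j-1\}.
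\]
The first statement follows from the first relation in \eqref{e:dr} and both statements for $T\setminus\{\max T\}$.

For the second, let $i\ne j$. By \eqref{e:dr}, $x^+_{i,r'}v_T$ is a multiple of $v_{T\setminus\{i\}}$ if $i\in T$, and is zero otherwise. So $x^+_{i,r'}y_T=0$ by induction. Since the edges are linked, the $j$-th polynomial of $\gb\lambda_T$ is $\prod_{k=0}^{m-1}(1-z_jq_j^{-1-2k}u)$, where $m=m_j-c_{j,j-1}$ if $j-1\in T$ and $m=m_j$ otherwise. Hence $\psi^+_{j,r}-\psi^-_{j,r}$ acts on $v_T$ by $(q_j^m-q_j^{-m})z_j^r$ for every $r$, which gives $x^+_{j,r'}y_T=0$. As $V_q(\gb\lambda)$ is irreducible and $y_T$ has weight below the top, $y_T=0$.

Each $z_j$ specializes to $a$, so $x^-_{\alpha_s,1}x^-_{\alpha_{s-1}}\cdots x^-_{\alpha_1}v=0$ in $L(\gb\lambda)$. By induction on the length of the path, $x^-_{\alpha_j+\dots+\alpha_s,1}v=0$ for $j>1$. Commuting the factor of degree one to the right therefore leaves a nonzero multiple of $x^-_{\vartheta_J,1}v$.
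\end{proof}

If $\gb\lambda$ is coherent with respect to $A$, the support of each root in $R^+_{\pi_A}$ is such a path. We obtain a surjection
\begin{equation}\label{e:NL}
N_{\pi_A}(\lambda)\twoheadrightarrow L(\gb\lambda).
\end{equation}

\subsection{Tensor products}
Let $\gb\lambda$ be coherent with respect to $A$. To prove Theorem \ref{t:lim}, it remains to construct a surjection $L(\gb\lambda)\twoheadrightarrow D_{\pi_A}(\lambda)$. We first group the fundamental factors of $\gb\lambda$.

In types $D$ and $E$, define the height of $\gb\omega_{i,aq^p}$ to be $p-\dist(o,i)$ if the linked edges point away from $o$, and $p+\dist(o,i)$ otherwise. Along each path starting at $o$, the heights of the factors of $\gb\lambda$ form an arithmetic progression with difference $\pm2$. So, if we group factors of equal height, the weights of the groups are exactly the parts of $\lambda$ for $\pi_A$. Any ordering of the factors by weakly decreasing height satisfies the second hypothesis of Theorem \ref{t:cyc}, by the triangle inequality.

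In type $F_4$ the exponents of the factors are strictly monotone along the diagram. Order the factors by decreasing exponent. The parts of $\lambda$ are then the weights of groups of one or two consecutive factors.

In both cases we get $\gb\lambda=\gb\nu_1\cdots\gb\nu_N$, where the weights $\nu_j$ of the $\gb\nu_j$ are the parts of $\lambda$. Apply Theorem \ref{t:cyc} to each group and to the whole sequence. It shows that $V_q(\gb\lambda)$ is the submodule of $V_q(\gb\nu_N)\otimes\dots\otimes V_q(\gb\nu_1)$ generated by the top weight space. By Lemma \ref{l:spec}, the following lemma completes the proof of Theorem \ref{t:lim}.

\begin{lem}
For each group $\gb\nu$, of weight $\nu$, the module $D(\nu)$ is a quotient of $L(\gb\nu)$.
\end{lem}

\begin{proof}
Suppose that $\lie g$ is simply laced or that $\nu$ is fundamental. Then Theorem \ref{t:cyc} applies to the factors of $\gb\nu$ in every order, so the tensor product of the corresponding fundamental modules is irreducible. Theorem \ref{t:weyl}(a) gives $L(\gb\nu)\cong W(\nu)$, which maps onto $D(\nu)$.

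There remains type $F_4$ with $\nu=\omega_i+\omega_j$ and $i,j\in\{3,4\}$. The $\ell$-weight $\gb\nu$ is coherent, so $L(\gb\nu)$ is a quotient of $D(\nu)$ by \eqref{e:NL} and Theorem \ref{t:pres}. By Theorem \ref{t:weyl}(b), it suffices to show that
\begin{equation}\label{e:dim}
\dim V_q(\gb\nu)\ge\dim W(\nu)-\dim W(\nu-\vartheta_{\{i,j\}}).
\end{equation}
Write $Y_{k,p}=\gb\omega_{k,bq^p}$ and $A_{k,p}=\gb\alpha_{k,bq^p}$, for a suitable $b\in aq^{\mathbb Z}$.

If $i=j$, then $\gb\nu=Y_{i,0}Y_{i,2}$. The $T$-system \cite{her} gives the identity
\[
[V_q(Y_{i,0})][V_q(Y_{i,2})]=[V_q(\gb\nu)]+\prod_{k:\,c_{ki}<0}[V_q(Y_{k,1})]
\]
in the Grothendieck ring. With Theorem \ref{t:weyl}(a), this proves \eqref{e:dim}.

If $i\ne j$, Theorem \ref{t:class} allows us to assume that $\gb\nu=Y_{4,0}Y_{3,3}$. We use the Frenkel--Mukhin algorithm, which is valid for fundamental modules \cite{fm}. The module $V_q(Y_{4,0})$ has the $\ell$-weights
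\[
Y_{4,0},\qquad Y_{4,2}^{-1}Y_{3,1},\qquad Y_{3,3}^{-1}Y_{2,2},
\]
each with multiplicity one, and all its other $\ell$-weights involve $A_{2,4}^{-1}$. All $\ell$-weights of $V_q(Y_{3,3})$ except the highest involve $A_{3,4}^{-1}$. In a nonempty product of elements $A_{k,p}^{-1}$, the variables $Y_{k,p}$ with the largest $p$ occur with negative powers. That largest $p$ is at least $5$ if $A_{2,4}^{-1}$ or $A_{3,4}^{-1}$ is involved. So the only dominant $\ell$-weights of $V_q(Y_{4,0})\otimes V_q(Y_{3,3})$ are $\gb\nu$ and $Y_{2,2}$, each with multiplicity one. The composition factors are thus $V_q(\gb\nu)$ and at most one copy of $V_q(Y_{2,2})$. Since $\nu-\vartheta_{\{3,4\}}=\omega_2$, this proves \eqref{e:dim}.
\end{proof}

\section{Graded characters and the conjectures}\label{s:char}

\subsection{Character formulas}
Arrange the parts $\nu_1,\dots,\nu_N$ of $\lambda$, with repetitions, in the order of the chain of Subsection \ref{ss:de} or \ref{ss:f}. For example, in type $E_8$ the fundamental weights come in the order $\omega_8,\omega_1,\omega_7,\omega_2,\omega_6,\omega_3,\omega_5,\omega_4$. The resulting list is again a chain. Let $C_l=w_1\cdots w_lC_0$ be its alcoves, as in Lemma \ref{l:alc}, and put $\Lambda^l=(w_1\cdots w_l)^{-1}(\nu_l+\Lambda_0)$. Theorems \ref{t:lim} and \ref{t:llm} give the following.

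\begin{cor}
If $\gb\lambda$ is coherent, the graded character of $L(\gb\lambda)$ is \eqref{e:dem}, with $e^{\Lambda_0}=1$ and with $e^\delta$ recording the degree. Setting $e^\delta=1$ gives $\ch V_q(\gb\lambda)$.\qed
\end{cor}

For $\alpha\in R^+$ put $b_\lambda(\alpha)=\lceil\max_j(\alpha,\nu_j)\rceil$.

\begin{prop}\label{p:pbw}
Let $\eta\in Q$ satisfy $n_i(\eta)\le m_i$ for all $i\in\supp(\lambda)$. Then $\dim N_\pi(\lambda)_{\lambda-\eta}$ is the coefficient of $e^{-\eta}$ in $\prod_{\alpha\in R^+}(1-e^{-\alpha})^{-b_\lambda(\alpha)}$.
\end{prop}

\begin{proof}
By \eqref{e:rho}, the stabilizer in $\lie g[t]$ of the top weight line of $D_\pi(\lambda)$ is spanned by $\lie n^+[t]$, $\lie h[t]$ and the $x^-_{\alpha,r}$ with $r\ge b_\lambda(\alpha)$. The $\lie g[t]$-module induced from this line has character $e^\lambda$ times the stated product. By Theorem \ref{t:pres}, the kernel of its map onto $D_\pi(\lambda)$ is generated by the vectors $(x^-_{\alpha_i})^{m_i+1}v$ with $i\in\supp(\lambda)$. These are killed by $\lie n^+[t]$, because $x^-_{\alpha_i,r}v=0$ for $r\ge1$. So every weight of the kernel is at most $\lambda-(m_i+1)\alpha_i$ for some $i\in\supp(\lambda)$.
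\end{proof}

This yields the limit formula of Mukhin and Young \cite[Conjecture 6.3]{my}, in the form used in \cite{nao:abc,ln}.

\begin{cor}
Let $\emptyset\ne J\subseteq I$, and assume in types $D$ and $E$ that $J$ misses an arm. Let $V_q(\gb\lambda)$ run over minimal affinizations with $\supp(\lambda)=J$ and $m_j\to\infty$ for all $j\in J$. Then, coefficientwise,
\[
e^{-\lambda}\ch V_q(\gb\lambda)\longrightarrow\prod_{\alpha\in R^+}(1-e^{-\alpha})^{-\max_{j\in J}n_j(\alpha)}.
\]
\end{cor}

\begin{proof}
If $J$ misses an arm other than $A$, the parts for $\pi_A$ are those for $\pi_0$. When $m_j\ge3$ for all $j\in J$, they give $b_\lambda(\alpha)=\max_{j\in J}n_j(\alpha)$. Apply Theorem \ref{t:lim} and Proposition \ref{p:pbw}.
\end{proof}

\subsection{The conjectures: the regular case}\label{ss:reg}
We prove Corollary \ref{c:conj}. A thin root involving $\alpha_i$ is obtained from $\alpha_i$ by adding other simple roots one at a time, and $x^-_{\alpha_j}v=0$ in $W(m\omega_i)$ for $j\ne i$. It follows that $M(m\omega_i)=N_{\pi_0}(m\omega_i)$. Hence there are surjections
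\[
N_{\pi_0}(\lambda)\twoheadrightarrow M(\lambda)\twoheadrightarrow T(\lambda).
\]
By Theorem \ref{t:pres}, $T(\lambda)\cong D(\unu)$, where $\unu$ collects the parts of all the $m_i\omega_i$. These are the parts of $\lambda$ for $\pi_0$, unless $\lie g$ is of type $F_4$ with $m_3$ odd and $m_4>0$. Outside that case, both surjections are therefore isomorphisms. If $\supp(\lambda)$ misses an arm other than $A$, then $D_{\pi_A}(\lambda)=D_{\pi_0}(\lambda)$. So Theorems \ref{t:class} and \ref{t:lim} give (a) and the first half of (c).

For (b), note that $\gb\lambda^{I\setminus J}$ is again coherent with respect to $A$. Thus $M(\lambda^J)$ and $L(\gb\lambda^{I\setminus J})$ are generalized Demazure modules. Their two lists together form the list of parts of $\lambda$ for $\pi_A$. Hence $T_k(\lambda)\cong D_{\pi_A}(\lambda)$.

Finally, in type $F_4$ let $m_3$ be odd and $m_4>0$, and take $\gamma=[0121,1]$. Then $\gamma^\vee$ takes the value $2$ on $2\omega_3$, the value $1$ on $\omega_3+\omega_4$, and nonpositive values on $\omega_1,\omega_2,\omega_3,\omega_4,2\omega_4$. By \eqref{e:rho}, $x_\gamma^{m_3}$ kills the top weight space of $T(\lambda)$ but not that of $L(\gb\lambda)$.\qed

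\subsection{The conjectures: the irregular case}
Let $\lie g$ be of type $D$ or $E$, with arms $A,B,B'$, and let $\lambda$ be irregular. Suppose that $\supp(\lambda)\cap A$ is a single node $k$. Then there is an $\ell$-weight $\gb\lambda'=\prod_s\gb\omega_{s,a_s,m_s}$ such that the path from the end of $B$ to the end of $A$ is linked, and so is the path from the end of $A$ to the end of $B'$. The free parameters are chosen separately for the two paths. Such a $\gb\lambda'$ is called \emph{incoherent} in \cite{mp:irr}. The following theorem proves the conjecture made there. As in that paper, the two modules are distinguished at a single weight.

\begin{thm}\label{t:mp}
In this situation, let $\gb\lambda$ have weight $\lambda$ and be coherent with respect to $A$. Then $L(\gb\lambda')$ is a proper quotient of $L(\gb\lambda)$. In particular, $V_q(\gb\lambda)$ is not a minimal affinization.
\end{thm}

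\begin{proof}
By Lemma \ref{l:path} and Theorem \ref{t:lim}, $L(\gb\lambda')$ is a quotient of $N_{\pi_A}(\lambda)\cong L(\gb\lambda)$. Let $i\in B$ and $j\in B'$ be the nodes of $\supp(\lambda)$ closest to $i_0$. Let $J$ be the connected hull of $\{i,j,k\}$, and put $\vartheta=\vartheta_J$. We compare the multiplicities of the weight $\lambda-\vartheta$. By Subsection \ref{ss:qm} we may assume that $J=I$. Put $V_s=V_q(\gb\omega_{s,a_s,m_s})$, and let $d$ be the multiplicity of $\lambda-\vartheta$ in $V=V_i\otimes V_j\otimes V_k$.

Proposition \ref{p:pbw} computes $d$ with the exponents $n_i(\alpha)+n_j(\alpha)+n_k(\alpha)$. It computes $\dim V_q(\gb\lambda)_{\lambda-\vartheta}$ with the exponents $\max\{n_k(\alpha),n_i(\alpha)+n_j(\alpha)\}$. Only thin roots matter. On these the two exponents differ, by $1$, exactly when the support contains $k$ and at least one of $i,j$. There are $|B|+|B'|+1$ such roots, and at most one of them occurs in a partition of $\vartheta$. The complement of the support of each is empty or an outer segment of an arm, and so contributes the coefficient $1$. Therefore
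\begin{equation}\label{e:coh}
\dim V_q(\gb\lambda)_{\lambda-\vartheta}=d-(|B|+|B'|+1).
\end{equation}

Let $[i,k]$ be the path from $i$ to $k$, and put $\mu=m_i\omega_i+m_k\omega_k-\vartheta_{[i,k]}$. By Proposition \ref{p:pbw} again, the characters of $V_i\otimes V_k$ and $V_q((\gb\lambda')^{\{i,k\}})$ agree above $\mu$ and differ at $\mu$. So $V_i\otimes V_k$ has a composition factor $K$ of highest weight $\mu$. Its highest $\ell$-weight has the form $(\gb\lambda')^{\{i,k\}}\prod_{s\in[i,k]}\gb\alpha_{s,z_s}^{-1}$.

Dominance at the interior nodes of $[i,k]$ forces the $z_s$ to form a geometric progression with ratio $q^{\pm1}$. Dominance at the ends forces $q^{-1}z_s$ at the lower end, and $qz_s$ at the upper end, to be parameters of factors of $\gb\lambda'$ at those nodes. Their ratio is $q^{\dist(i,k)+2}$. Since the path from $i$ to $k$ is linked, this is also the ratio of the lowest parameter at $k$ to the highest at $i$. Hence $k$ is the upper end and $z_k=a_kq^{-m_k}$. In the same way, $V_k\otimes V_j$ has a composition factor $K'$ of highest weight $m_k\omega_k+m_j\omega_j-\vartheta_{[k,j]}$, for which $z_k=a_kq^{m_k}$.

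The difference of the $\ell$-characters of $V$ and $V_q(\gb\lambda')$ dominates that of $K\otimes V_j$, since $V_q(\gb\lambda')$ is a subquotient of $V_q((\gb\lambda')^{\{i,k\}})\otimes V_j$. Likewise it dominates that of $K'\otimes V_i$. These two modules have no common $\ell$-weight of weight $\lambda-\vartheta$, because their values of $z_k$ differ. The weight $\mu$ is positive at the node of $B'$ next to $i_0$. So each of the $|B'|+1$ ways of cutting $B'$ into an inner and an outer segment contributes to $(K\otimes V_j)_{\lambda-\vartheta}$. Similarly $\dim(K'\otimes V_i)_{\lambda-\vartheta}\ge|B|+1$. Thus
\[
\dim V_q(\gb\lambda')_{\lambda-\vartheta}\le d-(|B|+|B'|+2),
\]
which is smaller than \eqref{e:coh}.
\end{proof}

The conjecture of \cite[\S5.5]{mou} divides $I$ into the subdiagram of type $D_4$ and the remaining components. It predicts that the limit of a minimal affinization is the submodule generated by the top weight space in the tensor product of the limits attached to these pieces. For $\lambda=\omega_1+\omega_2+\omega_6$ in type $E_6$, that submodule is $D(\omega_1,\omega_2,\omega_6)$. So part (a) below disproves the conjecture. Part (b) shows that no description of the form (1) holds for all minimal affinizations.

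\begin{prop}\hfill
\begin{enumerate}
\item[(a)] In type $E_6$, no restricted limit $L(\gb\lambda)$ is isomorphic to $D(\omega_1,\omega_2,\omega_6)$.
\item[(b)] In type $D_4$, if $V_q(\gb\lambda)$ is a minimal affinization of $V_q(\omega_1+\omega_3+\omega_4)$, then $L(\gb\lambda)$ is not isomorphic to any $D(\unu)$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $\gb\lambda$ is a product of three factors $\gb\omega_{s,a_s}$, one at each end of the diagram. Suppose that $L(\gb\lambda)\cong D_{\pi_0}(\lambda)$. Then, for the path $J$ between any two ends $s$ and $s'$, the module $V_q(\gb\lambda_J)$ is irreducible over $U_q(\lie g_J)$. By Theorem \ref{t:class}, $a_s/a_{s'}=q^{\pm(\dist(s,s')+2)}$. Multiplying the three ratios gives $\pm5\pm5\pm6=0$ in type $E_6$, and $\pm4\pm4\pm4=0$ in type $D_4$. Both are impossible. This proves (a).

In (b), every $D(\unu)$ of highest weight $\lambda$ is $D_\pi(\lambda)\cong N_\pi(\lambda)$ for some $\pi$, and we have just excluded $\pi_0$. For any other $\pi$, the module $N_\pi(\lambda)$ maps onto some $N_{\pi_A}(\lambda)$. By Theorem \ref{t:mp}, it therefore has a proper quotient of the form $L(\gb\lambda')$. So it is not the limit of a minimal affinization.
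\end{proof}

\end{document}
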